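# Strongly regular Cayley graphs over abelian groups of rank two: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leifman and Muzychuk classified the strongly regular Cayley graphs over $\mathbb Z_{p^n}^2$ for odd primes $p$. We complete the classification for all finite abelian groups of rank two. For $\mathbb Z_{2^n}^2$ we describe and count all connection sets, which proves a conjecture of Malandro and Smith. For abelian groups of non-prime-power order and arbitrary rank, we show that a single Sylow subgroup of rank two, other than $\mathbb Z_2^2$ or $\mathbb Z_3^2$, forces every nontrivial strongly regular Cayley graph, or its complement, to come from a translation net.

## 1. Introduction

Let $G$ be a finite abelian group. A *partial difference set* (PDS) is a set $D=-D\subseteq G\setminus\{0\}$ whose Cayley graph is strongly regular. Its *complement* is $\bar D=G\setminus(D\cup\{0\})$. It is *trivial* if $D\cup\{0\}$ or $\bar D\cup\{0\}$ is a subgroup.

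Call subgroups *independent* if they pairwise intersect trivially. If $|G|=N^2$ and $A_1,\dots,A_t$ are independent subgroups of order $N$, then $\bigcup A_i\setminus\{0\}$ is a PDS. It is called a *PCP set* (partial congruence partition), and its graph is the collinearity graph of a translation net.

### Previous results

* In cyclic groups the only nontrivial examples are the Paley graphs of prime order [BM].
* A Sylow subgroup $\mathbb Z_{p^a}\times\mathbb Z_{p^b}$ with $a>b\ge1$ excludes nontrivial PDSs [LeM], [Ma, Theorem 5.6].
* Leifman and Muzychuk [LM, Theorem 1.6] classified the PDSs in $\mathbb Z_{p^n}^2$ for odd $p$.
* For $\mathbb Z_{2^n}^2$, Malandro and Smith [MS] gave a search algorithm and completed the search for $n\le9$. They conjectured formulas for the number of reversible Hadamard difference sets in these groups.
* For non-prime-power order, De Winter and Wang [DW] classified the PDSs in abelian groups of order $4p^2$. Wang [W1, W2] obtained restrictions for particular types of parameters.

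### New results

**Theorem A.** *Let $G$ be an abelian group whose order is not a prime power. Suppose that some nontrivial Sylow subgroup of $G$ has rank at most two and is not $\mathbb Z_2^2$ or $\mathbb Z_3^2$. Then every nontrivial PDS in $G$ is a PCP set or the complement of one.*

Nothing is assumed about the other Sylow subgroups or about the parameters. The following known example shows that neither exclusion can be dropped. Let $L_0,\dots,L_3$ be the subgroups of order 3 of $\mathbb Z_3^2$, and let $y_1,y_2,y_3$ be the involutions of $\mathbb Z_2^2$, both in any order. The set

$$\big((L_0\setminus\{0\})\times\{0\}\big)\cup(L_1\times\{y_1\})\cup(L_2\times\{y_2\})\cup\big((\mathbb Z_3^2\setminus L_3)\times\{y_3\}\big)\tag{1}$$

has size 14 and nonprincipal character values $2$ and $-4$, so it is a PDS.

To state the result for 2-groups, we use the tree of [LM]. For a prime $p$ put $P=p^n$ and $H_n=(p^{-n}\mathbb Z/\mathbb Z)^2\cong\mathbb Z_P^2$, so that $H_0\subset H_1\subset\cdots$. The cyclic subgroups of $H_n$ form a rooted tree, with the subgroups of order $p^l$ on *level* $l$. The root $0$ has $p+1$ children, and every other non-leaf has $p$ children. The children of one vertex form a *block*. A leaf $u$ is a cyclic subgroup of order $P$, which we also call a *line* and write $L_u$.

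A function or set is *rational* if it is constant on the generators of each cyclic subgroup. We regard rational functions as functions on the tree.

Now let $p=2$. Let $\mathcal H_n$ be the family of sets $D\subseteq H_n\setminus\{0\}$ with $\chi(D)=\pm P/2$ for all nonprincipal characters $\chi$. These are the reversible Hadamard difference sets, of either size, that avoid $0$. Let $\mathcal H_n^\pm$ consist of those of size $P(P\pm1)/2$. Thus $\mathcal H_0=\mathcal H_0^-=\{\emptyset\}$, the family $\mathcal H_1^-$ consists of three singletons, and $\mathcal H_1^+=\{H_1\setminus\{0\}\}$.

For $n\ge2$, a *transversal* $T$ consists of the generators of one leaf from each block of leaves. For a rational set $Q\subseteq H_{n-2}\setminus\{0\}$ put
$$D(Q,T)=\{x\in H_{n-1}:2x\in Q\}\cup T .$$

Write $\epsilon(A,B)$ for a $0/1$-coloured binary tree with root colour $\epsilon$ and subtrees $A,B$, in either order. Let $O$ be a tree coloured $0$, and let $I$ be a tree whose $1$s form one root-to-leaf path. Heights are dictated by $n$. Put
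$$J=0(I,O),\qquad X=1(J,J),\qquad Y=1(1(1,1),J),\qquad Z=1(X,J).$$
A rational subset of $H_n\setminus\{0\}$ is specified by its three *branches*, the coloured subtrees rooted on level 1.

**Theorem B.** *Let $p=2$ and $n\ge2$. The following sets, with $0$ deleted, are PDSs in $H_n$. Every nontrivial PDS in $H_n$ is one of them or the complement of one.*

* **(PCP)** *A union of two or three independent lines.*
* **(L$_0$)** *$D(Q,T)$ with $Q\in\mathcal H_{n-2}$.*
* **(L$_a$)**, *$a=1,2,3$: the union of $D(Q,T)$, where $Q\in\mathcal H^-_{n-2}$, with $a$ independent lines disjoint from it.*
* **(Tr)** *$(D(Q,T)\cup L)+z$, where $Q\in\mathcal H_{n-2}^-$, $L$ is a line disjoint from $D(Q,T)$, and $z\notin L$ is an involution.*
* **(S$_3$)** *$n=3$, size 45: three independent lines, together with all $x$ of order 8 such that $2x$ lies on none of them.*
* **(S$_4$)** *$n=4$, size 90: branches $Z,\ Z,\ 0(I,I)$.*
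* **(S$_4'$)** *$n=4$, size 180: three branches $0(Y,Y)$.*
* **(S$_5$)** *$n=5$, size 372: three branches $0(Z,Z)$.*

*Moreover, $\mathcal H_n^-$ consists of the sets* (L$_0$) *with $Q\in\mathcal H_{n-2}^-$ and the complements of the sets* (L$_1$). *The family $\mathcal H_n^+$ consists of the sets* (L$_0$) *with $Q\in\mathcal H_{n-2}^+$ and the sets* (Tr).

The last two sentences make the description an explicit recursion.

**Theorem C.** *For all $n\ge1$, with $P=2^n$, we have $|\mathcal H_n^\mp|=(P\pm1)2^{P-2}$, and hence $|\mathcal H_n|=2^{2^n+n-1}$. For $n\ge4$, the nontrivial PDSs of size less than $P^2/2$ are counted as follows.*

| size | number |
|---|---|
| $2(P-1)$ | $3\cdot4^{n-1}$ |
| $3(P-1)$ | $8^{n-1}$ |
| $(P/2-2)(P-1)$ | $2^{P+3n/2-7}$ for even $n$, and $0$ for odd $n$ |
| $(P/2-1)(P-1)$ | $3\cdot2^{P+n-5}$ |
| $(P/2-1)(P+1)$ | $(P-1)2^{P-2}$ |
| $(P/2)(P-1)$ | $(P+1)2^{P-2}$ |

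*The only additions are $2^{12}$ sets of size 75 and $3\cdot2^{14}$ sets of size 90 for $n=4$, and $2^{30}$ sets of size 372 for $n=5$.*

The first sentence is the conjecture of [MS]. The family (S$_3$) appears in [LM], and the PDSs with $n\le9$ were found by computer in [MS]. Our proofs use no computation. Our counts agree with the exact totals printed in [MS] for $n\le5$.

**Corollary D.** *The nontrivial PDSs in abelian groups $G$ of rank at most two are exactly the following, and their complements.*

1. *$G=\mathbb Z_p$ with $p\equiv1\pmod4$ prime: the nonzero squares.*
2. *$G=\mathbb Z_{p^n}^2$ with $p$ odd: the sets of [LM, Theorem 1.6].*
3. *$G=\mathbb Z_{2^n}^2$: the nontrivial sets of Theorem B.*
4. *$G=\mathbb Z_N^2$ with $N$ not a prime power: the PCP sets formed from $t$ cyclic subgroups, where $2\le t\le q+1$ and $q$ is the least prime factor of $N$. For $N=6$ there are also the sets (1).*

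As in [LM], we classify connection sets and do not consider graph isomorphism.

## 2. Characters and duality

We use the following standard facts [Ma], [LeM].

* A symmetric subset of $G\setminus\{0\}$ is a PDS if and only if it has at most two nonprincipal character values. It is trivial if and only if $0$ or $-1$ is one of them.
* A nontrivial PDS generates $G$, and so does its complement. One of its two values is positive and the other is less than $-1$.
* The values are integers, unless $D$ has Paley parameters and $|G|$ is an odd power of a prime. If they are integers, then $D$ is rational.

Let $D$ be a nontrivial PDS with integer values $-t$ and $d-t$, so that $2\le t\le d-1$. Write $\delta$ for the indicator of the identity and $\hat f(\chi)=\sum_xf(x)\chi(x)$. Put
$$f=1_D+t\delta,\qquad g=\hat f/d=1_{D^*}+t^*\delta,\qquad d^*=|G|/d,$$
where $D^*=\{\chi\ne1:\chi(D)=d-t\}$ and $|D|=dt^*-t$.

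Fourier inversion gives $\hat g=d^*f$. The set $D^*$ is Delsarte's dual [De], a nontrivial PDS with integer values $-t^*$ and $d^*-t^*$. Parseval's identity gives
$$\frac{t(d+1-t)}{d}=\frac{t^*(d^*+1-t^*)}{d^*}.\tag{2}$$
Complementation replaces $f$ by $1+d\delta-f$ and $t$ by $d+1-t$, and it commutes with duality. The dual of a PCP set is the PCP set of the annihilators.

Let $R$ be a rational subset of an abelian $p$-group. Let $\chi\neq1$ have kernel $C$, and choose $z$ such that $\chi(z)$ has order $p$. Then
$$\chi(R)=|R\cap C|-|R\cap(C+z)|.\tag{3}$$
Indeed, the number of $x\in R$ with $\chi(x)=\zeta$ depends only on the order of $\zeta$, and the primitive $p^i$-th roots of unity sum to $0$ for $i\ge2$.

Write $G=H\times K$, where $H\neq0$ is the Sylow $p$-subgroup. For $y\in K$ put $f_y(x)=f(x,y)$ and $D_y=\{x:(x,y)\in D\}$. These fibres are rational. Let $d_p$ be the $p$-part of $d$. The next lemma is an exponent bound in the style of Turyn [Tu].

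**Lemma 1.** *All values of $\hat f_y$ are integers divisible by $d_p$. The exponent of $G$ divides $d$ and $d^*$. If $H$ has rank at most two, then $H\cong\mathbb Z_P^2$ and $d_p=d_p^*=P$ for some $P=p^n$.*

*Proof.* By rationality, $\hat f_y(\chi)$ is an integer. Also $|K|\hat f_y(\chi)=d\sum_\psi g(\chi,\psi)\overline{\psi(y)}$ is $d$ times an algebraic integer. This proves the first claim.

Put $k=|H|/\exp H$ and suppose $d_p\ge pk$. Let $\chi\in\hat H$ have maximal order. By (3), $\chi(D_y)\in[-k,k]$ and $\chi(D_0)\in[-k,k-1]$. Hence $\chi(D_y)=0$ for $y\ne0$. The congruence $\chi(D_0)\equiv-t\pmod{d_p}$ determines $\chi(D_0)$ independently of $\chi$.

So all characters $(\chi,\psi)$ with $\chi$ of maximal order take the same value on $D$. Then $D^*$ or its complement lies in a proper subgroup, a contradiction. Thus $d_p\le k$, and dually $d_p^*\le k$. The remaining claims follow from $d_pd_p^*=|H|$. ∎

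## 3. Flows on the tree

Identify $H_n$ with its dual by $\chi_x(x')=\exp\big(2\pi iP(x_1x_2'-x_2x_1')\big)$, and put $F\phi(x)=\hat\phi(\chi_x)/P$. Then $F^2$ is the identity, $F$ preserves rational functions, and $F1_A=(|A|/P)1_{A^\perp}$ for subgroups $A$. In particular $F1_L=1_L$ for every line $L$. Put $E=H_1$, so that $E^\perp=H_{n-1}$.

For a function $\psi$ on $H_{n-2}$, define $\psi^\uparrow$ on $H_n$ by $\psi^\uparrow(x)=\psi(px)$ for $x\in H_{n-1}$, and $\psi^\uparrow=0$ elsewhere. Then
$$F(\psi^\uparrow)=(F\psi)^\uparrow,\tag{4}$$
with the transform of $H_{n-2}$ on the right. Indeed, $\psi^\uparrow$ is $E$-periodic, so its transform is supported on $H_{n-1}$. For $x,x'\in H_{n-1}$, their pairing in $H_n$ equals the pairing of $px,px'$ in $H_{n-2}$.

Call a rational function $\phi$ *divisible* if $\phi$ and $F\phi$ are integer-valued. Its *flow* is
$$c=\sum_{u\text{ leaf}}F\phi(u)\,1_{L_u}.$$
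Thus $c=F\phi$ on leaves, and the value of $c$ at any other vertex is the sum of its values at the children. Part (a) of the next lemma extends the homogeneity argument of [LM, Proposition 5.7].

**Lemma 2.** *Let $\phi$ be divisible on $H_n$, $n\geq 1$, with flow $c$.*

(a) *The function $\phi-c$ is $E$-periodic. So it has a constant value $\phi'(w)$ on the children of each non-leaf $w$, and $\phi(0)-c(0)=\phi'(0)$.*

(b) *If $a$ is the sum of $\phi$ over the vertices of level 1, then $\phi'(0)=(a-\phi(0))/p$. In particular $a\equiv\phi(0)\pmod p$.*

(c) *If $n\ge2$, the restriction of $\phi'$ to $H_{n-2}$ is divisible.*

*Proof.* (a) The function $F(\phi-c)=F\phi-c$ vanishes on leaves, so it is supported on $E^\perp$.

(b) We have $\phi(0)-\phi'(0)=c(0)=a-(p+1)\phi'(0)$.

(c) The functions $\phi-c$ and $(\phi'|_{H_{n-2}})^\uparrow$ differ by an integer combination of indicators of leaf blocks. The block with parent $w$ has indicator $\sum_u1_{L_u}-p1_w$, where $u$ runs over the block and $1_w$ is the indicator of the subgroup $w$. Its transform $\sum_u1_{L_u}-1_{w^\perp}$ is integer-valued. Now use (4). ∎

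**Lemma 3.** *Let $\phi$ be divisible and $\{0,1\}$-valued. Then $F\phi(u)\ne0$ for at most one leaf $u$. For such a leaf, one of the following holds:*

* *$F\phi(u)=1$, and $\phi=1_{L_u}$ on $L_u+E$;*
* *$F\phi(u)=-1$, and $\phi=1-1_{L_u}$ on $L_u+E$.*

*Proof.* Replacing $\phi$ by $1-\phi$ changes the sign of $F\phi$ on leaves, so assume $\phi(0)=1$. By Lemma 2(b), $a\in\{1,p+1\}$ and $c(0)\in\{1,0\}$. The values of $c$ on a block are integers differing by at most 1. Going down the tree, we get $c=0$ or $c=1_{L_u}$ for one leaf $u$.

In the second case, take a coset of $E$ meeting $L_u$. On it, $\phi-1_{L_u}$ is constant. It is at most $0$ on $L_u$ and at least $0$ off $L_u$, so it vanishes. ∎

## 4. Proof of Theorem A

Let $D$ be a nontrivial PDS in $G=H\times K$, where $K\ne0$ and the Sylow $p$-subgroup $H\neq0$ has rank at most two. By Lemma 1, we may take $H=H_n$ and
$$d=PM,\qquad d^*=PM^*,\qquad MM^*=|K|,$$
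where $M,M^*\ge2$ are prime to $p$. Every $f_y$ is divisible. For each of the $\ell=P+P/p$ leaves $u$, put
$$h(u,y)=Ff_y(u),\qquad m_u=h(u,0).$$

**The zero fibre.** Let $a$ be the number of level-1 vertices in $D_0$, and put $\gamma=(t-a)/p$. By Lemma 2, $\gamma$ is an integer and the flow $c$ of $f_0$ equals $f_0+\gamma$ on $E$. Since $t\ge2$ and $a\le p+1$, we have $\gamma\ge0$.

By (3), $Pm_u\in[t-P,t+P-1]$, so **any two of the integers $m_u$ differ by at most 1**. Their sum and their mean $\bar m$ satisfy
$$\sum_um_u=t+\gamma,\qquad P\bar m=t-\frac a{p+1}\in[t-1,t].\tag{5}$$
Complementation replaces $m_u$ by $M-m_u$.

**The other fibres.** For $y\ne0$, Lemma 3 shows that $h(u,y)\in\{0,\pm1\}$, and that it is nonzero for at most one $u$. It also gives
$$\begin{aligned}h(u,y)=1&\implies |D_y|\ge P,\quad|\bar D_y|\ge(p-1)P,\\ h(u,y)=-1&\implies|\bar D_y|\ge P,\quad|D_y|\ge(p-1)P.\end{aligned}\tag{6}$$
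In both cases $|D_y\cap E|\ge p$.

Let $w_\pm(u)$ count the $y\ne0$ with $h(u,y)=\pm1$. Put $W_\pm=\sum_uw_\pm(u)$ and $W=W_++W_-$. Then $W\le MM^*-1$.

Let $\chi_u$ be a character of $H$ with kernel $L_u$, and put $B_u=\{\psi\in\hat K:(\chi_u,\psi)\in D^*\}$. We have $\sum_yh(u,y)\psi(y)=M1_{B_u}(\psi)$, so
$$h(u,y)=\frac1{M^*}\sum_{\psi\in B_u}\overline{\psi(y)}.\tag{7}$$
In particular $m_u=|B_u|/M^*\in[0,M]$. Moreover, $\sum_yh(u,y)^2=Mm_u$ by Parseval, and $\sum_yh(u,y)\le M$. Therefore
$$w_+(u)+w_-(u)=m_u(M-m_u),\qquad 2w_-(u)\ge(m_u-1)(M-m_u).\tag{8}$$

**Proposition 4.** *Suppose that $P\ge3$, $M\ge M^*$ and $\bar m\le1$. Then either $D$ is a PCP set, or $G\cong\mathbb Z_6^2$ and $\bar D$ is a set (1).*

*Proof.* All $m_u$ are $0$ or $1$. The set $U=\{u:m_u=1\}$ has $t+\gamma\ge2$ elements.

For $u\in U$, formula (7) is an average of roots of unity, with value in $\{0,\pm1\}$. So the support $A_u$ of $h(u,\cdot)$ is the subgroup on which all characters in $B_u$ agree, and $h(u,\cdot)$ is a $\pm1$-valued character of $A_u$. By (8), $|A_u|=M$.

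The subgroups $A_u$ are independent, so $M^2\le|K|=MM^*$. Hence
$$M=M^*,\qquad W=(t+\gamma)(M-1),\qquad t+\gamma\le M+1.$$
Put $N=PM$. By (2), $t^*=t$ or $t^*=N+1-t$. Accordingly,
$$\text{(i) } |D|=t(N-1)\qquad\text{or}\qquad\text{(ii) } |\bar D|=(t-1)(N+1).$$
In case (ii), put $\rho=(t-M)P+t-1$. Then $|\bar D|=t(M-1)P+\rho$, and (6) gives
$$|\bar D_0|+\gamma(M-1)P+(p-2)PW_+\le\rho.\tag{9}$$

*Step 1: $\gamma=0$.* Suppose $\gamma\ge1$, so that $t\le M$. In case (ii) we get $\rho\le M-1$, contradicting (9). In case (i), (6) gives
$$|D_0|\le t(N-1)-(t+1)(M-1)P\le P-t.$$
For $u\in U$ we have $\chi_u(D_0)=P-t$. By (3), this forces $D_0\subseteq L_u$. Since $c\ge1$ at every vertex of level 1, the set $U$ contains two independent lines. So $D_0=\emptyset$ and $t=P$. The first inequality above now reads $0\le(t-M)P$, which gives $M=t=P$. This is impossible, because $p\nmid M$.

*Step 2: the zero fibre.* Now $t=a\le p+1$, and $c=\sum_{u\in U}1_{L_u}$ equals $f_0$ on $E$. Thus the $t$ lines $L_u$ are independent. On any other coset of $E$ that meets one of these lines, $c$ takes both values $0$ and $1$. There $f_0-c$ is constant, so $f_0=c$. Therefore
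$$D_0\supseteq\bigcup_{u\in U}L_u\setminus\{0\},\qquad|\bar D_0|\ge(p-1)\big(p+1-t+t(P-p)\big).\tag{10}$$

*Step 3: case (i).* By (6) and (10),
$$t(N-1)=|D|\ge t(P-1)+t(M-1)P+(p-2)PW_-=t(N-1)+(p-2)PW_-.$$
So $W_-=0$ if $p$ is odd. If $p=2$, then $W_-=0$ because the groups $A_u$ have odd order. Equality must hold in every fibre, and hence $D=\bigcup_{u\in U}(L_u\times A_u)\setminus\{0\}$. This is a PCP set.

*Step 4: case (ii).* We compare (9) with (10).

* If $p=2$, then $P\ge4$ and $t\le3\le M$. So $\rho\le2$, whereas $|\bar D_0|\ge t(P-2)\ge4$.
* If $p$ is odd and $M\ge3$, each character $h(u,\cdot)$ of $A_u$ has nontrivial kernel, so $W_+\ge t$. Then $\rho\ge tP>P+t-1$, contradicting $t\le M+1$.

So $p$ is odd, $M=2$ and $t\in\{2,3\}$. If $t=2$, then $\rho=1<(p-1)^2\le|\bar D_0|$. Hence $t=3$ and $\rho=P+2$. If $n\ge2$, then $|\bar D_0|\ge6(P-p)\ge4P>\rho$. Hence $n=1$ and $(p-1)(p-2)\le p+2$, which gives $p=3$.

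By Lemma 1, $K\cong\mathbb Z_2^2$. We have $|\bar D|=14$, and $\bar D_0\cup\{0\}$ is the line not in $U$. Each other fibre of $\bar D$ is $L_u$ or $H\setminus L_u$, with each $u\in U$ used once. Their sizes add up to 12, so $\bar D$ is a set (1). ∎

**Proof of Theorem A.** Here $P\ge4$. The conclusion is invariant under duality and complementation, so assume $M\le M^*$. Put
$$\xi=\min(\bar m,M-\bar m),\qquad\theta=\min(t,d+1-t).$$
Stars denote the corresponding quantities for $D^*$. By (5), $P\xi\in[\theta-1,\theta]$, and likewise for $\xi^*$.

The function $s(d+1-s)/d$ increases strictly in $d$ for $s\ge2$, and increases strictly in $s$ for $s\le(d+1)/2$. So (2) gives $\theta^*\le\theta$, with equality only if $M=M^*$.

If $\xi^*\le1$, Proposition 4 applies to $D^*$ or its complement. If $\xi\le1<\xi^*$, then $\theta\le P+1\le\theta^*$. In that case $M=M^*$, and Proposition 4 applies to $D$ or $\bar D$. It remains to show that $\xi>1$ and $\xi^*>1$ cannot both hold.

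Suppose they do. Then $1\le m_u^*\le M^*-1$ for every $u$. Applying (8) to $D^*$ gives
$$\ell(M^*-1)\le W^*\le MM^*-1\le(M+1)(M^*-1).$$
So $M\ge\ell-1\ge P$. Since $p\nmid M$, we obtain
$$M\ge P+1\ge5.\tag{11}$$
After complementing if necessary, we may assume $t^*=\theta^*\le\theta$.

*Case $n\ge2$.* Each of the $W$ fibres counted above meets $E$ in at least $p$ points. The annihilator of $E\times K$ has order $P^2/p^2$. Poisson summation, together with $t^*-1\le P\xi$ and $p^2\le P$, gives
$$pW\le\sum_{E\times K}f\le\frac{p^2}{P^2}\,PM\Big(t^*-1+\frac{P^2}{p^2}\Big)\le PM(\xi+1).$$
The $m_u$ have variance at most $1/4$, so (8) gives $W\ge\ell\big(\xi(M-\xi)-\frac14\big)$. Since $p\ell\ge3P$, we get
$$3\big(\xi(M-\xi)-\tfrac14\big)-M(\xi+1)\le0.$$
The left side is concave in $\xi\in[1,M/2]$. At the endpoints it equals $M-\frac{15}4$ and $\frac14(M^2-4M-3)$. Both are positive by (11), a contradiction.

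*Case $n=1$.* Now $p\ge5$ and $M\ge p+1=\ell\ge6$. By (6),
$$pMt^*=|D|+t>pW+p(p-2)W_-,$$
so $W+3W_-<Mt^*$.

If all $m_u\le(M+1)/2$, let $m_u',t',\gamma'$ be the quantities $m_u,t,\gamma$ of $D$. Otherwise all $m_u\ge M/2$, and we let $m'_u,t',\gamma'$ be those of $\bar D$, so that $m_u'=M-m_u\le M/2$. The numbers $w_\pm(u)$ still refer to $D$. In both cases, (8) gives
$$m_u'\le\frac{M+1}2,\qquad W=\sum_um_u'(M-m_u'),\qquad2w_-(u)\ge(m_u'-1)(M-m_u').$$
The leaves lie on level 1, so $m_u'\in\{\gamma',\gamma'+1\}$. Their mean exceeds 1, so $\gamma'\ge1$. Also $t^*\le t'=\sum_um_u'-\gamma'$. Substituting in $W+3W_-<Mt^*$ yields
$$\sum_u\big(m_u'^2-3w_-(u)\big)>M\gamma'\ge\ell\gamma'.$$
Hence some $u$ has $m_u'^2-3w_-(u)\ge\gamma'+1\ge\max(2,m_u')$. For this $u$ we have $m_u'\ge2$ and
$$\tfrac32(m_u'-1)(M-m_u')\le3w_-(u)\le m_u'(m_u'-1).$$
Thus $3M\le5m_u'\le5(M+1)/2$. So $M\le5$, a contradiction. ∎

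## 5. Proof of Theorem B

Now $p=2$, $n\ge2$ and $G=H_n$. For a nontrivial PDS, Lemma 1 gives $d=d^*=P$. So $g=Ff$, and $f$ is divisible. By (2), exactly one of the following holds:

* $D$ is *positive*: $t^*=t$, and $|D|=t(P-1)$;
* $D$ is *negative*: $t^*=P+1-t$.

Complementation preserves the sign. The members of $\mathcal H_n$ are the nontrivial PDSs with $t=P/2$. Those in $\mathcal H_n^-$ are positive, and those in $\mathcal H_n^+$ are negative.

For a line, write $u_1,\dots,u_n$ for its vertices on levels $1,\dots,n$.

**Lemma 5.** *If $D$ is positive, then $Ff=f$. In particular, $f$ equals its flow on the leaves.*

*If $D$ is negative, let $\tilde f=1+P\delta-g$ be the function of the complement of $D^*$, so that $\tilde f(0)=t$. Then along every line*
$$\sum_{l=1}^n2^{l-1}(f+\tilde f)(u_l)=2(P-t).\tag{12}$$
*Moreover, $f=\tilde f$ on level 1, and on every block of level at most $n-1$ on which $f$ is nonconstant.*

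*Proof.* Since $F1_L=1_L$, the functions $f$ and $g$ have the same sum over each line:
$$t+\sum_l2^{l-1}f(u_l)=t^*+\sum_l2^{l-1}g(u_l).$$
If $t=t^*$, uniqueness of binary expansions gives $f=g$. Otherwise this identity is (12).

Reducing (12) modulo 2 gives $f=\tilde f$ on level 1. So the flows $c$ and $\tilde c$ agree on level 1, by Lemma 2(b). Reducing modulo $2^l$ shows that $f+\tilde f$ has constant parity on each block of level $l\ge2$. By Lemma 2(a), $c\equiv\tilde c\pmod2$ on levels $1,\dots,n-1$.

Suppose $c(w)=\tilde c(w)$ at a vertex $w\ne0$. At a child of $w$, both flows lie in $\{\lfloor c(w)/2\rfloor,\lceil c(w)/2\rceil\}$. By induction and parity, $c=\tilde c$ on levels $1,\dots,n-1$. On a nonconstant block the flow determines the colouring, which proves the last claim. ∎

The next lemma is an analogue of the recursion in [LM].

**Lemma 6.** *For rational $Q\subseteq H_{n-2}\setminus\{0\}$, we have $D(Q,T)\in\mathcal H_n^\pm$ if and only if $Q\in\mathcal H_{n-2}^\pm$.*

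*Proof.* The function $\eta=1_T-\frac121_{H_n\setminus H_{n-1}}$ is half a sum of differences $1_{L_u}-1_{L_{u'}}$ over sibling leaves. So $F\eta=\eta$. By (4),
$$F1_{D(Q,T)}=\eta+\tfrac P2\delta-\tfrac P81_E+(F1_Q)^\uparrow.$$
This equals $\pm\frac12$ away from $0$ exactly when $F1_Q=\pm\frac12$ away from $0$ and $|Q|=\frac P8(\frac P4\pm1)$. The signs match because $|D(Q,T)|=4|Q|+3P^2/8$. ∎

### The listed sets are PDSs

This is clear for (PCP), and Lemma 6 covers (L$_0$). For (L$_a$), the function $1_{D(Q,T)}+\frac P2\delta+\sum_i1_{L_i}$ is fixed by $F$, by Lemma 5.

For $a=1$, this shows that $D(Q,T)\cup L$ has character values $\pm P/2$. Translation by $z$ changes only their signs, and the translate avoids $0$. So the sets (Tr) lie in $\mathcal H_n^+$.

For (S$_3$), let $L_i$ be the three lines. Let $C_i$ be the three vertices of level 2 lying on none of them, with children $L_i',L_i''$. Then $1_D+3\delta=\sum_i(1_{L_i}+1_{L_i'}+1_{L_i''}-2\cdot1_{C_i})$. Its transform is $\sum_i(1_{L_i}+1_{L_i'}+1_{L_i''}-1_{L_i'+E})$. Away from $0$, this is the indicator of the generators of the $L_i$ and the $C_i$.

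For (S$_4$), (S$_4'$) and (S$_5$), take $t=6,12,12$ respectively. Comparing values level by level gives
$$1_D+t\delta=\sum_u1_{L_u}-\Big(\sum_w1_w\Big)^\uparrow .$$
Here $u$ runs over the leaves in $D$, and $w$ runs over the roots of the subtrees $X$ or $Y$. Each such $w$ is a line of $H_{n-2}$. By (4), the function is fixed by $F$.

### Setting up the converse

Let $D$ be a nontrivial PDS containing $a$ involutions. Put $\gamma=(t-a)/2$, an integer in $[0,P/2-1]$. Complementation replaces $\gamma$ by $P/2-1-\gamma$. So we may assume that $\gamma$ is even if $n\ge3$, and that $\gamma=1$ if $n=2$.

For a divisible $\phi$ with flow $c$, and a vertex $w\ne0$ with children $v,v'$, Lemma 2 gives
$$2\phi'(w)=\phi(v)+\phi(v')-c(w),\qquad c(v)=\phi(v)-\phi'(w).\tag{13}$$
From now on, $c$ is the flow of $f$. For $\phi=f$, (13) gives two rules.

* If $c(w)$ is odd, exactly one child lies in $D$, and $f'(w)=(1-c(w))/2$.
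* If $c(w)$ is even, both children have the same colour $e(w)\in\{0,1\}$, and $f'(w)=e(w)-c(w)/2$.

On level 1 we have $c=f+\gamma$. Suppose that $2^{j-1}\mid\gamma$, with $1\le j\le n$. By induction, each involution of $D$ starts a unique path in $D$ reaching level $j$. We call these $a$ paths *the paths*. For $v$ on a level $l$ with $1\le l\le j$,
$$c(v)=\gamma/2^{l-1}+[v\text{ is on a path}].\tag{14}$$

### Case 1: $\gamma=0$

Here $n\ge3$ and $t=a\in\{2,3\}$. The paths give $t$ independent lines in $D\cup\{0\}$. If $D$ is positive, its size shows that it is of type (PCP).

If $D$ is negative, rewrite (12) as
$$\sum_l2^{l-1}(2-f-\tilde f)(u_l)=2(t-1)\le4.$$
The sibling of the last vertex of a path is not in $D$. Applying the identity to this leaf gives $2^{n-1}\le2(t-1)$, so $n=t=3$. For a leaf whose parent is off the paths, the term $l=2$ already equals 4, by Lemma 5. So that leaf lies in $D$. Thus $D$ is of type (S$_3$).

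### Case 2: $\gamma=2^{n-2}$

Here $t=P/2+a$, and (14) holds with $j=n-1$.

Suppose $a=0$. Then $f$ is nonconstant on every leaf block and constant on all other blocks. So $D=D(Q,T)$ for some $Q$ and $T$. By Lemma 6, $D$ is of type (L$_0$).

Suppose $a\ge1$ and $D$ is positive. The end of each path has $c=2$, so both of its children lie in $D$ by Lemma 5. Thus

(†) *$D\cup\{0\}$ contains exactly two lines through each involution of $D$.*

Remove one such line for each involution, and call the remainder $R$. The function $1_R+\frac P2\delta$ is fixed by $F$. So $R\in\mathcal H_n^-$, and $R$ has no involutions. By the case $a=0$, the set $D$ is of type (L$_a$).

Suppose $a\ge1$ and $D$ is negative. Along a path we have $f=\tilde f=1$, so (12) gives $P-2a\ge P-2$. Hence $a=1$, and $\bar D\in\mathcal H_n^+$ contains two involutions. Let $z$ be one of them.

The set $H_n\setminus(\bar D+z)$ lies in $\mathcal H_n^-$ and contains two involutions. Its complement is positive with $t=P/2+1$ and $a=1$, so it is of type (L$_1$). This says that $\bar D+z=D(Q,T)\cup L$. Since $0\notin\bar D$, we have $z\notin L$. So $\bar D$ is of type (Tr).

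Every member of $\mathcal H_n$ contains 0 or 2 involutions, by Lemma 2(b). Accordingly, it or its complement falls under Case 2. This proves the last two sentences of Theorem B.

### Case 3: $\gamma=2^{j-1}\tau$ with $\tau$ odd and $2\le j\le n-2$

By Lemma 2(c), $f_1=f'|_{H_{n-2}}$ is divisible. Let $c_1$ be its flow. The function $f_2=f_1'$ is defined on levels at most $n-3$. Its restriction to $H_{n-4}$ is divisible, with flow $c_2$.

By (14), on levels $1\le l\le j-1$ we have
$$f_1(w)=-2^{j-l-1}\tau+e(w),$$
where we set $e(w)=0$ on the paths. On level $j$, we have $f_1=(1-\tau)/2$ off the paths. So (13) for $f_1$ gives

(‡) *$c_1$ is even at every vertex of level $j-1$ off the paths.*

Let $b$ be the sum of $e$ over level 1, so that $a+b\le3$. Since $f_1(0)=-\gamma$, Lemma 2(b) gives
$$c_1=e-\tfrac12(2^{j-2}\tau+b)\quad\text{on level 1}.\tag{15}$$

**The case $j\ge3$ is impossible.** Here $b\in\{0,2\}$. By (15), some vertex $v$ of level 1 has $c_1(v)=-2^{j-3}\tau$. We can choose $v$ off the paths unless $a=3$.

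On levels at most $j-1$, the values of $f_1$ at siblings differ by at most 1. So an even value of $c_1$ splits equally between the two children, while an odd value gives exactly one odd child. Hence $v$ has $2^{j-3}$ descendants on level $j-1$ with odd $c_1$. By (‡), all of them lie on paths. At most one path passes through $v$, so $j=3$, $a=3$ and $b=0$.

On level 1 we now have $f_1=-2\tau$ and $c_1=-\tau$. So $f_2(0)=-\tau$ is odd. Let $w$ be on level 1. Its child on the path has $f_1=-\tau$. Since $c_1(w)$ is odd, its other child $v'$ has $f_1(v')=1-\tau$. By (13),
$$f_2(w)=(1-\tau)/2=c_1(v'),$$
which is even by (‡). Thus $f_2$ is odd at the root and even on level 1. As $n-4\ge1$, this contradicts Lemma 2(b).

**The case $j=2$.** Now $b$ is odd. A level-1 vertex with $e=1$ is off the paths, so (‡) and (15) show that $(\tau+b)/2$ is odd. Every level-1 vertex with $e=0$ then has odd $c_1$, and so lies on a path. Therefore
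$$(a,b)\in\{(2,1),(0,3)\},\qquad\tau=b+4\kappa,\qquad t=3+3b+16\kappa,$$
for an integer $\kappa\ge0$. On level 1 we have $c_1=e-b-2\kappa$.

A path vertex $w$ of level 2 has $f_1(w)=e(w)-(\tau+1)/2$. Its sibling has $f_1=(1-\tau)/2$, and its parent has odd $c_1$. Hence $e(w)=0$. Lemma 2(a) and (13) now give
$$f_2(0)=-2\kappa,\qquad f_2=-\kappa\ \text{ on level 1}.$$
If $n=4$, then $t<16$ forces $\kappa=0$. If $n\ge5$, then Lemma 2(b) for $f_2$ forces $\kappa$ to be even.

*Let $n\ge5$ and $b=1$.* A path vertex $w$ of level 2 has $c_1(w)=-1-\kappa$, which is odd. Both of its children have the odd flow $c=1+2\kappa$, so they have equal values of $f_1$. By (13), $c_1(w)$ is even, a contradiction.

*Let $n\ge5$ and $b=3$.* Every vertex $w$ of level 2 has
$$c(w)=3+4\kappa,\qquad f_1(w)=-1-2\kappa,\qquad c_1(w)=-1-\kappa.$$
Its children $v\in D$ and $v'\notin D$ have $c(v)=2+2\kappa$ and $c(v')=1+2\kappa$. So $f_1(v)=e(v)-1-\kappa$ and $f_1(v')=-\kappa$. Since $c_1(w)$ is odd, $e(v)=0$. If $n=5$, then $t<32$ and the parity of $\kappa$ force $\kappa=0$.

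If $n\ge6$, then (13) gives $f_2(w)=-\kappa/2$ and $c_1(v)=-1-\kappa/2$. Both children of $v$ have the odd flow $c=1+\kappa$, hence equal values of $f_1$. So $c_1(v)$ is even, and $\kappa/2$ is odd. On the other hand, Lemma 2(b) gives $c_2=-\kappa/2$ on level 1. Since $f_2$ is constant on level 2, (13) shows that $\kappa/2$ is even. This is a contradiction.

**The remaining possibilities** are $(n,t)=(4,6)$, $(4,12)$ and $(5,12)$. The values of $e$ found above, with the two rules for $f$, determine $D$ on levels at most $n-1$ up to the order of siblings. On those levels, $D$ has the form (S$_4$), (S$_4'$) or (S$_5$) respectively.

We check that $D$ cannot be negative.

* If $t=6$, then $f=\tilde f=1$ on the first two vertices of a path. The left side of (12) is then $2\pmod4$, but the right side is 20.
* If $t=12$, the analysis above also applies to $\tilde f$, which has the same $t$ and $a$. Both functions are $0$ on level 1 and $1$ on level 2. They agree on level 3 by Lemma 5. The left side of (12) is then $4\pmod8$, but the right side is $0\pmod8$.

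So $D$ is positive, and $f=c$ on the leaves. This gives exactly (S$_4$), (S$_4'$) and (S$_5$), and completes the proof of Theorem B. ∎

## 6. Counting, and the rank-two classification

**Proof of Theorem C.** Let $\nu_a(n)$ be the number of sets of type (L$_a$), where for $a=0$ we require $Q\in\mathcal H^-_{n-2}$. Let $\sigma_a(n)$ count the pairs consisting of a set in $\mathcal H_n^-$ and an unordered family of $a$ independent lines disjoint from it.

Let $n\ge3$. By (†), a set of type (L$_a$) arises from exactly $2^a$ pairs $(D(Q,T),\{L_1,\dots,L_a\})$. A line misses $D(Q,T)$ exactly when its subgroup of order $2^{n-2}$ misses $Q$ and its leaf is not in $T$. So each line of $H_{n-2}$ missing $Q$ extends to exactly two lines missing $D(Q,T)$. There are $2^{3P/4}$ transversals, and hence
$$\nu_a(n)=2^{3P/4}\sigma_a(n-2).$$

The other members of $\mathcal H_n^-$ are the complements of the sets (L$_1$). Each of them is missed by exactly two lines, and these two lines share an involution. Therefore
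$$\sigma_0=\nu_0+\nu_1,\qquad\sigma_1=4\nu_1,\qquad\sigma_2=4\nu_2,\qquad\sigma_3=8\nu_3.$$
These four relations also hold for $n=2$, where a set of type (L$_a$) consists of $a$ full branches and one leaf from each other branch.

The initial values are $(\sigma_a(1))_a=(3,6,3,0)$ and $(\nu_a(2))_a=(8,12,6,1)$. Induction gives, for $n\ge2$,
$$\nu_0=(P/4+1)2^{P-2},\qquad\nu_1=3\cdot2^{P+n-4},\qquad\nu_2=3\cdot2^{P+n-5}.$$
It also gives $\nu_3=2^{P+3n/2-7}$ for even $n$, and $\nu_3=0$ for odd $n$. In particular
$$|\mathcal H_n^-|=\nu_0+\nu_1=(P+1)2^{P-2}.$$

Now consider pairs $(D,z)$, where $D\in\mathcal H_n$ has exactly two involutions and $z$ is one of them. The map $(D,z)\mapsto(H_n\setminus(D+z),z)$ is its own inverse and exchanges $\mathcal H_n^+$ with $\mathcal H_n^-$. So there are $\nu_1$ sets of type (Tr), and
$$|\mathcal H_n^+|=2^{3P/4}|\mathcal H_{n-2}^+|+\nu_1(n).$$
With $|\mathcal H_0^+|=0$ and $|\mathcal H_1^+|=1$, this gives $|\mathcal H_n^+|=(P-1)2^{P-2}$.

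Each involution lies on $2^{n-1}$ lines, which gives the first two rows of the table. The other rows count the complements of (L$_3$), the complements of (L$_2$), the complements of members of $\mathcal H_n^+$, and the members of $\mathcal H_n^-$.

In (S$_4$), (S$_4'$) and (S$_5$), there are respectively 14, 12 and 30 non-root vertices whose two coloured subtrees are non-isomorphic. Each contributes a factor 2. The choice of the special branch in (S$_4$) contributes a factor 3. The sets (S$_4$) differ from the complements of (L$_3$), because the latter contain no involution. ∎

**Proof of Corollary D.** If the character values are irrational, then $D$ has Paley parameters and $|G|$ is an odd power of a prime. By [LeM], an abelian group of rank two with a PDS having Paley parameters is $\mathbb Z_{p^n}^2$. So $G$ is cyclic, and [BM] gives item 1.

Otherwise Lemma 1 gives $G\cong\mathbb Z_N^2$. If $N$ is a prime power, apply [LM, Theorem 1.6] or Theorem B; the group $\mathbb Z_2^2$ has only trivial PDSs. If $N$ is not a prime power and $N\ne6$, then $N$ has a prime-power factor at least 4, and Theorem A applies. If $N=6$, take $P=3$ and $M=M^*=2$. Then $\bar m\le1$ for $D$ or for $\bar D$, and Proposition 4 applies.

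Finally, a noncyclic subgroup of $\mathbb Z_N^2$ contains all elements of some prime order, so it meets every subgroup of order $N$ nontrivially. Hence the subgroups in a PCP set with $t\ge2$ are cyclic. They contain distinct subgroups of order $q$, so $t\le q+1$. Every such $t$ occurs, by choosing $t$ independent lines in each Sylow subgroup. ∎
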